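# Hausdorff measure and dimension for weighted products of digits in Gauss-like systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtawar and Rams found the Hausdorff dimension of the set where a fixed weighted product of digits exceeds $\Phi(n)$ infinitely often. For systems including the Gauss and Lüroth maps, we determine the $s$-dimensional Hausdorff measure of this set for every $s\in(0,1)$ and every $\Phi$. For all $d$-decaying Gauss-like systems, we extend their dimension theorem to products whose positions, weights and number of factors depend on $n$.

## 1. Introduction

### 1.1 Setting

Fix $d>1$. Let $T_a:[0,1]\to[0,1]$, $a\in\mathbb N$, be $C^1$ maps with nonvanishing derivatives. For a word $\omega$ of length $|\omega|=n$ put
$$T_\omega=T_{\omega_1}\circ\dots\circ T_{\omega_n},\qquad I_\omega=T_\omega[0,1],\qquad \lambda_\omega=\sup|T_\omega'|,\qquad \zeta_\omega=\inf|T_\omega'|.$$
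As in [BR], the system is *$d$-decaying Gauss-like* if:

- **(G1)** the $I_a$ have disjoint interiors, are arranged monotonically in $a$, and cover $[0,1]$ except for one endpoint;
- **(G2)** $\sup_{|\omega|=n}\lambda_\omega\to0$ exponentially fast;
- **(G3)** both $\lambda_a$ and $\zeta_a$ are $a^{-d+o(1)}$.

We assume this throughout. We discard the countably many endpoints of the cylinders $I_\omega$. Every other point has a unique digit sequence $(a_j(x))_{j\ge1}$, and $T$ denotes the shift. For $s>1/d$ the pressure
$$P(s)=\lim_{n\to\infty} \frac1n\log Z_n(s),\qquad Z_n(s)=\sum_{|\omega|=n}|I_\omega|^s,$$
exists and is finite, continuous and strictly decreasing, with $P(1)=0$ [BR, §2.2].

Call the system *regular* if $\lambda_\omega\asymp\zeta_\omega$ uniformly in $\omega$ and $\lambda_a\asymp a^{-d}$. At the single exponent $s=1/d$ we will also need
$$|T_a'(x)|=(\gamma/a)^d\,(1+O(a^{-\eta}))\quad\text{uniformly in }x,\text{ for some }\gamma,\eta>0.\tag{1}$$
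The Gauss and Lüroth systems are regular and satisfy (1) with $d=2$ and $\gamma=1$.

Given integers $0\le i_1<\dots<i_k$, weights $t_1,\dots,t_k>0$ and $\Phi:\mathbb N\to[1,\infty)$, let
$$E(\Phi)=\Big\{x:\ \prod_{m=1}^k a_{n+i_m}(x)^{t_m}\ge\Phi(n)\text{ for infinitely many }n\Big\}.$$
For $0<s<1$ we write
$$\alpha=(d-1)s,\qquad \delta=ds-1,\qquad \beta=(1-s)/\alpha .$$
Note that $\alpha-\delta=1-s$.

### 1.2 Previous results

For continued fractions, $\dim_HE(\Phi)$ was found by Wang and Wu [WW] for one digit, following Łuczak [L]. Huang, Wu and Xu [HWX] treated unweighted consecutive products. Two weighted factors were treated in [BHKW] and, for Lüroth digits, in [BGH].

The most general result is that of Bakhtawar and Rams [BR]. Let $\log B=\liminf n^{-1}\log\Phi(n)$. If $1<B<\infty$, the dimension is
$$s_0(B)=\inf\{s>1/d:P(s)\le A(s)\log B\},\qquad A(s)=\min_{x\ge0,\ \sum t_mx_m=1}\ \max_m\Big(\alpha x_m+\delta\sum_{i<m}x_i\Big).$$
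It is $1$ if $B=1$. If $B=\infty$ it is $1/(1+(d-1)b)$, where $\log b=\liminf n^{-1}\log\log\Phi(n)$.

For positions with growing gaps, the dimension is known for two unweighted continued fraction products: $a_na_{2n}\cdots a_{kn}$ [HS], and $a_{f(n)}a_{2f(n)}\cdots a_{nf(n)}$ with $f$ linear [HLS]. He [H2] proved a large intersection property for the sets of [HWX].

These results do not decide the Hausdorff measure at the critical exponent. Measure laws are known for thresholds depending on the denominator $q_n(x)$ instead of $n$ [HKWW], and for shrinking balls in finite conformal systems [AB]. To my knowledge, none was known for $E(\Phi)$ with $s<1$, even for one continued fraction digit.

### 1.3 New results

For $1/d<s<1$ define
$$V_{k+1}=0,\qquad V_m=\max\Big\{V_{m+1},\ \frac{t_m+(1-s)V_{m+1}}{\alpha}\Big\},\qquad \kappa=\frac1{V_1}\sum_{m:\ t_m=\delta V_{m+1}}V_m.\tag{2}$$
The second entry of the maximum exceeds the first exactly when $t_m>\delta V_{m+1}$. For $d=2$ and unit weights, the recursion for $1/V_m$ is that of [HWX]. We will see that $A(s)=1/V_1$. Put $\operatorname{Li}(z)=\int_2^{\max(z,2)}dv/\log v$.

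**Theorem A.** *Let the system be regular, let $0<s<1$, and let $\Phi$ be arbitrary. Then $\mathcal H^s(E(\Phi))=\infty$ if the relevant condition below holds, and $\mathcal H^s(E(\Phi))=0$ otherwise.*

**(a)** *For $s>1/d$, the condition is*
$$\sum_n e^{nP(s)}\,\Phi(n)^{-1/V_1}\,\big(\log(e\Phi(n))\big)^{\kappa}=\infty .$$

**(b)** *For $s=1/d$, assume also (1). Put $\tau=\sum t_m$, $\rho=\gamma d/(d-1)$ and*
$$\Delta_n=\frac1\rho\operatorname{Li}\Big(\frac\gamma\tau\log\Phi(n)\Big)-n-\frac12\log\log n\qquad(n\ge3).$$
*The condition is that at least one of the following holds:*

- **(b1)** $\liminf\Delta_n=-\infty$;
- **(b2)** *$k=1$, and there is $C$ such that $\sum_{n:\,\Delta_n\le C}n^{-\theta}=\infty$ for every $\theta<1$.*

**(c)** *For $s<1/d$, the condition is $\liminf\beta^{-n}\log\Phi(n)<\infty$.*

**Examples.**

1. In a regular system $P(s)\ge\log\sum_a\zeta_a^s\to\infty$ as $s\downarrow1/d$. Hence $s_0=s_0(B)$ lies in $(1/d,1)$ and solves $V_1P=\log B$. So the set $E(B^n)$ in the main theorem of [BR] has infinite $\mathcal H^{s_0}$-measure. More precisely, $\mathcal H^{s_0}(E(n^cB^n))=\infty$ if and only if $c\le V_1(1+\kappa)$.

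2. The exponent $\kappa$ need not be an integer. For the continued fraction product $a_n^5a_{n+1}^2a_{n+2}^3$ and $s=3/4$, we get $V_1=8$ and $\kappa=1/2$.

3. For continued fractions, let $\operatorname{Li}(\log\Phi(n))=2n+c\log\log n$ for large $n$. The set where $a_n\ge\Phi(n)$ infinitely often has infinite $\mathcal H^{1/2}$-measure exactly when $c\le1$. For $a_na_{n+1}\ge\Phi(n)^2$, the condition is $c<1$.

Some regularity is necessary in Theorem A. Take affine branches with $|I_a|\asymp (a\log(a+1))^{-d}$, let $k=t_1=1$ and $1/d<s<1$, and put $\Phi(n)=e^{nP(s)/\alpha}$. The series in (a) diverges. But the natural cover at time $n$ has $s$-cost $\asymp n^{-ds}$, so $\mathcal H^s(E(\Phi))=0$.

The next theorem needs no regularity.

**Theorem B.** *Consider any $d$-decaying Gauss-like system. Let the number $k$, the positions $0=p_0<p_1<\dots<p_k$ and the weights $t_1,\dots,t_k>0$ all depend on $n$, subject only to*
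$$p_1/\log n\to\infty,\qquad \max_{1\le m\le k} m/p_m\to0.\tag{3}$$
*With $V_m$ given by (2), put*
$$\Psi_n(s)=\begin{cases}P(s)\sum_{m=1}^k(p_m-p_{m-1})V_m,&1/d<s<1,\\[2pt] \sum_{m=1}^kt_m\beta^{p_m},&0<s<1/d.\end{cases}$$
*Let $\mathcal E$ be the set of $x$ such that $\prod_m a_{p_m}(x)^{t_m}\ge\Phi(n)$ for infinitely many $n$. Then, with $\sup\emptyset=0$,*
$$\dim_H\mathcal E=\sup\big\{s\in(0,1)\setminus\{1/d\}:\ \log\Phi(n)\le\Psi_n(s)\text{ for infinitely many }n\big\}.$$

For fixed weights and $p_m=n+i_m$, we have $\Psi_n(s)=nP(s)V_1+O(1)$ in the first range and $\Psi_n(s)\asymp\beta^n$ in the second. This recovers both main theorems of [BR]. The products of [HS] and [HLS] also satisfy (3).

As a new example, consider $a_{n+1}\cdots a_{n+k(n)}\ge B^n$ with $k(n)\to\infty$ and $k(n)=o(n)$. Here $V_m\le V_1\to1/\delta$, so the dimension is $\inf\{s>1/d:P(s)\le(ds-1)\log B\}$.

Theorem A(a) comes from a law for arbitrary conditions on a window of digits. Write $\mathcal H^s_\infty$ for Hausdorff content.

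**Theorem C.** *Let the system be regular, $1/d<s<1$ and $\ell\ge1$. For arbitrary sets $\mathcal U_n\subset\mathbb N^\ell$ put*
$$h_n=\mathcal H^s_\infty\Big(\bigcup_{u\in\mathcal U_n}I_u\Big),\qquad W=\{x:(a_{n+1},\dots,a_{n+\ell})\in\mathcal U_n\text{ for infinitely many }n\}.$$
*If $\sum e^{nP(s)}h_n<\infty$, then $\mathcal H^s(W)=0$. Otherwise $\mathcal H^s(W\cap I)=\infty$ for every nondegenerate interval $I\subset[0,1]$.*

## 2. Tools

Content is countably subadditive and has the same null sets as $\mathcal H^s$. So if $\sum_n\mathcal H^s_\infty(X_n)<\infty$, then $\mathcal H^s(\limsup X_n)=0$. We use two published results.

**Frostman's lemma** [M, Theorem 8.8]. A Borel set $U\subset\mathbb R$ with $h=\mathcal H^s_\infty(U)>0$ carries a probability measure giving each interval $I$ mass at most $C|I|^s/h$, with $C$ independent of $U$.

**He's principle** [H1, Corollary 2.6(1)]. Let $0<s<1$. Let $B_i\subset[0,1]$ be open intervals with $|B_i|\to0$ whose limsup has Lebesgue measure $1$. Let $G_N$ be open sets, and suppose that for some $c>0$,
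$$\limsup_N\mathcal H^s_\infty(G_N\cap B_i)>c|B_i|\quad\text{for all }i.$$
Then $G=\limsup G_N$ satisfies $\mathcal H^s_\infty(G\cap I)\gg|I|^s$ for all intervals $I\subset[0,1]$.

Dividing $I$ into many equal parts then gives $\mathcal H^s(G\cap I)=\infty$. We will take the $B_i$ to be the interiors of all cylinders.

The next lemma is a form of the almost tempered distortion of [BR].

**Lemma 1.** *For each $\varepsilon>0$ we have $\lambda_\omega\ll_\varepsilon\zeta_\omega^{1-\varepsilon}$.*

*Proof.* Let $n=|\omega|$. By the chain rule, $\log(\lambda_\omega/\zeta_\omega)$ is at most the sum over $i$ of the oscillation of $\log|T'_{\omega_i}|$ on $I_{\omega_{i+1}\dots\omega_n}$.

By (G3), the $i$th term is at most $\varepsilon\log\omega_i$ when $\omega_i>M(\varepsilon)$. The other terms are bounded, and by (G2) and uniform continuity they are at most $\varepsilon$ once $n-i$ is large. So the sum is at most $\varepsilon(n+\sum\log\omega_i)+C_\varepsilon$.

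Finally, (G2) and $\lambda_a\ll1/a$ give $n+\sum\log\omega_i\le C_1-C_2\log\lambda_\omega$. Thus $\lambda_\omega^{1+C_2\varepsilon}\ll_\varepsilon\zeta_\omega$, and $\varepsilon$ is arbitrary. ∎

A *block of level $j$* is a set $I_{\omega,J}=\bigcup_{a\in J}I_{\omega a}$, where $|\omega|=j-1$ and $J$ is a finite or infinite interval of integers. By (G1) it is an interval. We write $I_J$ when $\omega$ is empty. The corresponding sets of digit sequences are denoted $[\omega,J]$ and, for cylinders, $[\omega]$.

**Lemma 2.** *Let $\mu$ be a probability measure on digit sequences, almost all of which code points of $X$. Suppose that $\mu[\omega,J]\le c_j|I_{\omega,J}|^s$ for all blocks of level $j$, where $c=\sup c_j<\infty$.*

1. *We have $\dim_HX\ge s$.*
2. *If the system is regular, then $\mathcal H^s_\infty(X)\gg1/c$.*
3. *If the system is regular, $c_j\to0$, and each digit takes finitely many values under $\mu$, then $\mathcal H^s(X)=\infty$.*

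*Proof.* We claim that every closed interval $I$ is covered, up to countably many points, by two blocks of length $\ll_\varepsilon|I|^{1-\varepsilon}$, and that $\varepsilon=0$ is allowed in the regular case.

By Lemma 1 and (G3), adjacent children of a cylinder satisfy $|I_{\omega a}|\ll_\varepsilon|I_{\omega(a\pm1)}|^{1-\varepsilon}$, with $\varepsilon=0$ in the regular case. Call $I$ *good* if $I_{\omega a}\subset I\subset I_\omega$ for some $\omega$ and $a$. Then the children of $I_\omega$ whose interiors meet $I$ form a block. At most two of them are not contained in $I$, and each of these is adjacent to one that is. So this one block suffices.

If $I$ is not good, take the smallest cylinder containing it. Then $I$ meets the interiors of exactly two of its children. Split $I$ at their common endpoint $z$. For either half, the smallest cylinder containing that half has $z$ as an endpoint. The half meets the interiors of at least two children of that cylinder, so it contains the one nearer to $z$. Both halves are therefore good, which proves the claim.

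The measure $\mu$ has no atoms, and a point has at most two codings. Hence the projection of $\mu$ gives $I$ mass $\ll_\varepsilon c|I|^{s(1-\varepsilon)}$. The mass distribution principle gives parts 1 and 2.

In part 3, blocks of positive mass and bounded level have length bounded below. So the mass of $I$ is $o(|I|^s)$ uniformly as $|I|\to0$, and $\mathcal H^s(X)=\infty$. ∎

## 3. Proof of Theorem C

Write $P=P(s)>0$. Regularity gives $Z_{n+m}\asymp Z_nZ_m$, and hence $Z_n\asymp e^{nP}$. Let $U_n=\bigcup_{u\in\mathcal U_n}\operatorname{int}I_u$, which has content $h_n$. The set $\bigcup_{|\omega|=n}T_\omega U_n$ has content $\ll e^{nP}h_n$. This proves the convergence case.

Now suppose that the series diverges. Put $G_N=\bigcup_{n\ge N}\bigcup_{|\omega|=n}T_\omega U_n$. It suffices to prove
$$\mathcal H^s_\infty(G_N)\ge c\quad\text{for all }N,\tag{4}$$
with $c>0$ depending only on the system, $s$ and $\ell$. Indeed, given a word $v$, apply (4) to the shifted sequence $(\mathcal U_{n+|v|})_n$, whose series also diverges, and map by $T_v$. This gives $\mathcal H^s_\infty(G_N\cap I_v)\gg|I_v|^s\ge|I_v|$ uniformly in $v$ and $N$. He's principle then finishes the proof.

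**A truncated measure.** For any $L$, let $\nu_0(\omega)=|I_\omega|^s/Z_L$ on $\mathbb N^L$. Uniformly in $L$, its marginals satisfy $\nu_0[\omega]\asymp e^{-|\omega|P}|I_\omega|^s$. Therefore $\nu_0(a_j>M)\ll M^{-\delta}$.

Put $M_j=Kj^{2/\delta}$. For a large constant $K$, the event that $a_j\le M_j$ for all $j\le L$ has probability at least $1/2$. Let $\nu$ be $\nu_0$ conditioned on this event. Then $\nu[\omega]\ll e^{-|\omega|P}|I_\omega|^s$, and every block of level $j\le L$ satisfies
$$\nu[\omega,J]\ll M_je^{-jP}|I_{\omega,J}|^s\ll|I_{\omega,J}|^s.\tag{5}$$

**Choice of times.** We choose a finite set $S\subset[N,\infty)$ and weights $0<w_n\le e^{nP}h_n$ with $\sum_{n\in S}w_n=1$.

If $e^{nP}h_n\ge1$ infinitely often, let $S$ be a singleton.

Otherwise, for large $n$, each $u\in\mathcal U_n$ has $|I_u|^s\le h_n<e^{-nP}$. It therefore contains an exponentially large digit, and in particular a digit exceeding $M_{n+\ell}$. By divergence, we can choose $S$ among such $n$.

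**The mixture.** Take $L=\max S$, and let $\eta_n$ be a Frostman measure on $U_n$. Under $\mu_n$, draw the first $n$ digits from $\nu$ and append the digits of an independent $\eta_n$-random point. Then $\mu=\sum_{n\in S}w_n\mu_n$ is carried by $G_N$.

Fix a block $[\omega,J]$ of level $j$. By (5), the terms with $n\ge j$ together contribute $\ll|I_{\omega,J}|^s$. If $n<j$, write $\omega=\omega'\omega''$ with $|\omega'|=n$. Then
$$w_n\mu_n[\omega,J]\ll w_ne^{-nP}|I_{\omega'}|^s\,h_n^{-1}|I_{\omega'',J}|^s\ll|I_{\omega,J}|^s.$$

At most $2\ell$ terms with $n<j$ are nonzero. This is clear if $S$ is a singleton. Otherwise, at most $\ell$ of these terms have $n+\ell\ge j$. For any other nonzero term, the first index $i$ with $\omega_i>M_i$ must lie in $(n,n+\ell]$, which leaves at most $\ell$ values of $n$.

Thus $\mu[\omega,J]\ll|I_{\omega,J}|^s$, and Lemma 2 gives (4). ∎

## 4. Proof of Theorem A(a)

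The conditions in Theorem A are unchanged by a fixed shift of $n$. In this section and in §6 we therefore shift $n$ and insert zero weights, so that the defining inequality becomes
$$\prod_{m=1}^{\ell}a_{n+m}^{t_m}\ge\Phi(n),\qquad \ell=i_k-i_1+1.\tag{6}$$
Exactly $k$ of these weights are positive, including $t_1$ and $t_\ell$. For $s>1/d$, inserting zero weights changes neither $V_1$ nor $\kappa$.

Part (a) follows from Theorem C and the case $m=1$ of the next proposition.

**Proposition 3.** *Let the system be regular and $1/d<s<1$. Put*
$$F_m(Y)=\mathcal H^s_\infty\Big\{x:\prod_{j=m}^\ell a_{j-m+1}(x)^{t_j}\ge Y\Big\},\qquad \kappa_m=\frac1{V_m}\sum_{j\ge m,\ t_j=\delta V_{j+1}}V_j.$$
*Then, for $Y\ge1$,*
$$F_m(Y)\asymp f_m(Y):=Y^{-1/V_m}(\log eY)^{\kappa_m}.$$

*Proof.* We use downward induction on $m$, and may assume that $Y$ is large. For $m=\ell$ the set is an interval of length $\asymp Y^{-(d-1)/t_\ell}$. Since $V_\ell=t_\ell/\alpha$ and $\kappa_\ell=0$, the claim holds.

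For $m<\ell$ write $t=t_m$, $V=V_{m+1}$, $F=F_{m+1}$ and $f=f_{m+1}(Y)$. By induction, $F(Ya^{-t})\ll a^{t/V}f$ for all $a$; this is trivial when $a^t>Y$. Moreover, for each fixed $\varepsilon>0$,
$$F(Ya^{-t})\asymp a^{t/V}f\quad\text{when }a^t\le Y^{1-\varepsilon}.\tag{7}$$

Cover $\{a_1\ge N\}$ by one interval and treat the other first digits separately. For $1\le N\le\infty$ this gives
$$F_m(Y)\ll N^{-\alpha}+f\sum_{a<N}a^{t/V-\delta-1}.\tag{8}$$

For a lower bound, take a finitely supported probability vector $\pi$. Form the measure $\sum_a\pi_a(T_a)_*\eta_a$, where $\eta_a$ is a Frostman measure on the set defining $F(Ya^{-t})$. Any interval consists of at most one level-one block and parts of at most two further level-one cylinders. The mass distribution principle therefore gives
$$\frac1{F_m(Y)}\ll\sup_J\frac{\pi(J)}{|I_J|^s}+\max_a\frac{\pi_a\,a^{ds}}{F(Ya^{-t})}.\tag{9}$$

*Case $t<\delta V$.* Here $f_m(Y)=f$. Use $N=\infty$ in (8) and $\pi_1=1$ in (9).

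*Case $t=\delta V$.* Here $f_m(Y)=f\log eY$. The upper bound follows from (8) with $N=Y^{1/(\alpha V)}$.

For the lower bound, fix $0<c<1/(dsV)$ and take $\pi_a\asymp1/(a\log Y)$ on $a\le Y^c$. The first term of (9) is $\ll Y^{cds}\ll1/f_m(Y)$. Since $ct<1$, (7) applies, and the second term is $\ll1/(f\log Y)$.

*Case $t>\delta V$.* Here $\alpha V_m=t+(1-s)V$ and $f_m(Y)=f^{V/V_m}$. Let $N=\lceil f_m(Y)^{-1/\alpha}\rceil$, so that
$$f\asymp N^{-t/V-(1-s)}.$$
Then (8) gives $F_m(Y)\ll N^{-\alpha}+fN^{t/V-\delta}\asymp N^{-\alpha}$.

For the lower bound, let $\pi$ be uniform on $[N,2N)$. Then
$$\pi(J)\le\pi(J)^s\ll(N^{d-1}|I_J|)^s=N^\alpha|I_J|^s.$$
Also $N^t\ll Y^{t/(\alpha V_m)}$ with $t<\alpha V_m$. So (7) gives $F(Ya^{-t})\asymp N^{s-1}$ on the support of $\pi$. Both terms of (9) are therefore $\ll N^\alpha\asymp1/f_m(Y)$. ∎

## 5. Proof of Theorem A(c)

The following lemma refines Łuczak's theorem [L]. We allow an exponent $D\ne d$ for use in Theorem B.

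**Lemma 4.** *Let $D>1$, $0<s<1/D$ and $b=(1-s)/((D-1)s)$.*

1. *If $\lambda_a\ll a^{-D}$, then $\mathcal H^s\{x:\sup_jb^{-j}\log a_j=\infty\}=0$.*
2. *If $\zeta_a\gg a^{-D}$ and $C>0$, then $\{x:\log a_j\ge Cb^j\text{ for all }j\}$ has dimension at least $s$. If the system is also regular, this set has infinite $\mathcal H^s$-measure.*

*Proof.* Put $\alpha'=(D-1)s$ and $g=1-Ds=\alpha'(b-1)>0$. Below, $K$ denotes constants independent of the large parameter $R$.

(1) Define $x_j$ by $\alpha'x_j=g\sum_{i<j}x_i+Rj$. Then $x_{j+1}=bx_j+R/\alpha'$, so $x_j=O_R(b^j)$. Every point of the set thus has a first index $j$ with $a_j>e^{x_j}$.

For each $j$ and each possible prefix, cover these points by one block. Since $\sum_{a\le N}\lambda_a^s\le KN^g$, the content of the set is at most
$$\sum_jK^j\exp\Big(g\sum_{i<j}x_i-\alpha'x_j\Big)=\sum_{j\ge1}(Ke^{-R})^j.$$
This tends to $0$ as $R\to\infty$.

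(2) Put $x_j=Cb^j+R$ and $N_j=\lceil e^{x_j}\rceil$. Choose the digits independently, with $a_j$ uniform on $[N_j,2N_j)$. Consider a block of level $j$ and positive mass, whose interval $J$ contains $q$ admissible digits. Then
$$\mu[\omega,J]\le(q/N_j)^s\prod_{i<j}N_i^{-1},\qquad |I_{\omega,J}|\ge K^{-j}q\prod_{i\le j}N_i^{-D}.$$
Hence
$$\frac{\mu[\omega,J]}{|I_{\omega,J}|^s}\le K^j\exp\Big(\alpha'x_j-g\sum_{i<j}x_i\Big)=K^je^{\alpha'(Cb+R)-gR(j-1)}.$$
For large $R$ this tends to $0$ as $j\to\infty$. Apply Lemma 2. ∎

To prove A(c), take $D=d$, so that $b=\beta$. If $\beta^{-n}\log\Phi(n)\to\infty$, then $E(\Phi)$ lies in the set of part 1. Otherwise $E(\Phi)$ contains the set of part 2 for large $C$. ∎

## 6. Proof of Theorem A(b)

Here $s=1/d$, $\alpha=1-s$ and $\rho=\gamma/\alpha$. We use the form (6). By (1), there is $C_0$ such that for all $N,M\ge1$,
$$\sum_{a\le N}\lambda_a^s\le\gamma\log N+C_0,\qquad \sum_{a\le N,\ a\notin[M,2M)}\zeta_a^s\ge\gamma\log N-C_0.\tag{10}$$

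### 6.1 Cutoffs

Put
$$\Lambda_j(y)=\rho^{-1}\operatorname{Li}(\gamma\log y)-j-\tfrac12\log\log j.$$
This is nondecreasing in $y$, and $\Delta_n=\Lambda_n(\Phi(n)^{1/\tau})$. For $u\in\mathbb R$ and $j\ge j_0(u)$, define $N_j^\pm(u)$, $z_j^\pm(u)$ and $Q_j^\pm(u)$ by
$$\Lambda_j(N_j^\pm(u))=u\mp(\log j)^{-1/2},\qquad z_j^\pm(u)=\gamma\log N_j^\pm(u),\qquad Q_j^\pm(u)=\prod_{j_0(u)<i\le j}(z_i^\pm(u)\pm C_0).$$
Here $j_0(u)$ is so large that the $z_j^\pm(u)$ are well defined, increase with $j$, and exceed $C_0+1$.

**Lemma 5.** *For fixed $u,u'$, as $j\to\infty$ we have $z_j^\pm(u)\sim\rho j\log j$ and*
$$Q_j^\pm(u)=N_j^\pm(u)^\alpha\exp\big(\mp(1+o(1))\sqrt{\log j}\big),\tag{11}$$
$$Q_j^\pm(u)/Q_j^\pm(u')=j^{\,u-u'+o(1)}.\tag{12}$$

*Proof.* Let $\sigma=\pm1$ be the sign. Extend $z_j=z_j^\pm(u)$ to large real $v$ by
$$\operatorname{Li}(z(v))=\rho\big(v+\tfrac12\log\log v+u-\sigma(\log v)^{-1/2}\big).$$
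Since $\operatorname{Li}(z)=\frac z{\log z}(1+O(1/\log z))$, we have
$$z=\rho v\log z\,(1+O(1/\log v)),\qquad \log z=\log v+O(\log\log v).$$
Differentiating the defining equation gives
$$\frac{z'}\rho=\log z\,\Big(1+\frac1{2v\log v}+\frac\sigma{2v(\log v)^{3/2}}\Big)=\log z+\frac1{2v}+\frac{\sigma+o(1)}{2v\sqrt{\log v}}.$$
In particular $z'/z=1/v+O(1/(v\log v))$, and so
$$\int_{i-1}^i\log z\,dv=\log z_i-\frac1{2i}+O\Big(\frac1{i\log i}\Big).$$
Also $\log(z_i\pm C_0)=\log z_i+O(1/(i\log i))$. Integrating $z'/\rho$ over $[i-1,i]$, the terms $1/(2i)$ cancel:
$$\frac{z_i-z_{i-1}}\rho-\log(z_i\pm C_0)=\frac{\sigma+o(1)}{2i\sqrt{\log i}}.$$
Summing over $i$ gives (11), because $z_j/\rho=\alpha\log N_j$.

By the mean value theorem for $\operatorname{Li}$, we have $z_j^\pm(u)-z_j^\pm(u')=\rho(u-u'+o(1))\log j$. Together with (11), this gives (12). ∎

### 6.2 Measure zero

In this subsection all cutoffs have the sign $+$, which we omit. For $m\ge j_0(u)$ let
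$$X_m(u)=\{x:\ a_j(x)>N_{m+j}(u)\text{ for some }j\ge1\}.$$
Cover this set according to the first such $j$, with one block for each prefix. By (10),
$$\mathcal H^s_\infty(X_m(u))\ll\frac1{Q_m(u)}\sum_{j>m}Q_{j-1}(u)N_j(u)^{-\alpha}\ll_u\frac1{Q_m(u)}.\tag{13}$$
The last step holds because, by Lemma 5, the summands are $\ll_u j^{-1}e^{-\frac12\sqrt{\log j}}$.

Define
$$u^*(x)=\limsup_j\Lambda_j(a_j(x)).$$
For fixed $m$ we have $\Lambda_{m+j}=\Lambda_j-m+o(1)$. So $u^*(x)=\infty$ implies $x\in X_m(0)$ for every large $m$. By (13), the set $\{u^*=\infty\}$ is $\mathcal H^s$-null.

Assume now that (b1) and (b2) both fail, so that $\Delta_n$ is bounded below. Inequality (6) forces some digit of the window to be at least $\Phi(n)^{1/\tau}$. Hence $u^*>-\infty$ on $E(\Phi)$. It therefore suffices to show that every $u_0\in\mathbb R$ lies in an interval $(u',u)$ for which $E(\Phi)\cap\{u'<u^*<u\}$ is null.

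Let $S=\{n:\Delta_n\le u_0+\ell+1\}$. There is $\varepsilon\in(0,1)$ with
$$\sum_{n\in S}n^{2\varepsilon-k}<\infty.\tag{14}$$
For $k\ge2$ take $\varepsilon=1/4$. For $k=1$ use the failure of (b2). Put $u=u_0+\varepsilon/2$ and $u'=u_0-\varepsilon/2$.

If $u'<u^*(x)<u$, then $a_j(x)\le N_j(u)$ for all large $j$, and $T^mx\in X_m(u')$ for all $m\ge j_0(u')$. By countable subadditivity, we may fix a prefix of length at least $j_0(u)$ and consider only those $x$ with this prefix that satisfy $a_j\le N_j(u)$ at all later positions.

Suppose that such an $x$ satisfies (6) at a large time $n$, and put $m=n+\ell$. Then $\Phi(n)^{1/\tau}\le N_m(u)$. This gives $\Delta_n\le u+\ell+o(1)$, so $n\in S$. Since $\Delta_n$ is bounded below,
$$0\le \operatorname{Li}(z_m(u))-\operatorname{Li}\big(\tfrac\gamma\tau\log\Phi(n)\big)=O(1),$$
and therefore $z_m(u)-\frac\gamma\tau\log\Phi(n)=O(\log n)$. By (6),
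$$\sum_{i=1}^\ell t_i\big(z_m(u)-\gamma\log a_{n+i}\big)=O(\log n).$$
All the terms are nonnegative. So at each of the $k$ positions with positive weight, $\gamma\log a_{n+i}$ lies in $[z_m(u)-O(\log n),\,z_m(u)]$.

The sum of $\lambda_a^s$ over this range of digits is $O(\log n)$. The corresponding factor of $Q_m(u)$ is $\asymp n\log n$. Hence the possible prefixes $\omega$ of length $m$ satisfy
$$\sum_\omega\lambda_\omega^s\ll n^{-k}Q_m(u).$$
The points under consideration lie in $\bigcup_\omega T_\omega X_m(u')$. By (13) and (12), this set has content
$$\ll n^{-k}\,Q_m(u)/Q_m(u')=n^{-k+\varepsilon+o(1)}.$$
By (14) these bounds are summable over $n\in S$. Thus $\mathcal H^s(E(\Phi))=0$.

### 6.3 Infinite measure

Now all cutoffs have the sign $-$, which we omit. Choose $K\ge1$ such that $1/M\le K\zeta_a^s$ whenever $M\le a<2M$.

In case (b1) put $u_r=-(\ell+1)r$ for $r\ge1$. In case (b2), where $\ell=1$, put $u_r=C+1/r$. By Lemma 5, for fixed $r$,
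$$g_r(n):=K^{-\ell}\frac{Q_n(u_r)}{Q_{n+\ell}(u_{r+1})}=n^{u_r-u_{r+1}-\ell+o(1)}.$$
In both cases it follows that $\sum_{n:\,\Delta_n\le u_{r+1}}g_r(n)=\infty$ for every $r\ge1$.

We can therefore choose finite sets $S_0=\{n_0\},S_1,S_2,\dots$ successively, with the following properties.

- For $r\ge1$, we have $\min S_r>\max S_{r-1}+\ell$, and $\Delta_n\le u_{r+1}$ on $S_r$.
- For $r\ge1$, the set $S_r$ carries a probability vector $(w_n)$ with $w_n\le g_r(n)$.
- For $r\ge0$, we have $\min S_r\ge j_0(u_{r+1})$ and, using (11),
$$N_j(u_{r+1})^\alpha/Q_j(u_{r+1})\le e^{-\frac12\sqrt{\log j}}\quad\text{for all }j\ge\min S_r.\tag{15}$$

Let $\mathcal B_j^r$ be the set of integers in $[M,2M)$, where $M=\lceil N_j(u_{r+1})\rceil$. Let $\mathcal A_j^r$ be the set of integers in $[1,N_j(u_r)]$ outside $\mathcal B_j^r$.

We define a measure $\mu$ as follows. For each $r\ge1$, choose $n_r\in S_r$ independently with law $(w_n)$. Given these times, choose the digits independently:

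- $a_j=1$ for $j\le n_0+\ell$;
- $a_j\in\mathcal A_j^r$ with probabilities proportional to $\zeta_a^s$, for $n_{r-1}+\ell<j\le n_r$;
- $a_j$ uniform on $\mathcal B_j^r$, for $n_r<j\le n_r+\ell$.

Since $\Delta_{n_r}\le u_{r+1}$, each digit of the third kind is at least $N_{n_r}(u_{r+1})\ge\Phi(n_r)^{1/\tau}$. So $\mu$ is carried by $E(\Phi)$.

The index $n_r+1$ is the first $j>n_{r-1}+\ell$ with $a_j\in\mathcal B_j^r$. Hence a word $\omega$ of positive mass and length $j>n_0+\ell$ determines its *stage* $r$, defined by $n_{r-1}<j\le n_r$. It also determines $n_1,\dots,n_{r-1}$. Its mass is at most $w_{n_1}\cdots w_{n_{r-1}}$ times the product of its digit probabilities. Estimating this product inductively gives
$$\mu[\omega]\le\frac{C_1}{Q_j(u_r)}\prod_{i\le j}\zeta_{\omega_i}^s,\tag{16}$$
where $C_1$ comes only from the initial string of ones.

Indeed, by (10), a digit $a$ of the second kind has probability at most $\zeta_a^s/(z_j(u_r)-C_0)$, which preserves the bound. A digit of the third kind has probability at most $K\zeta_a^s$. The passage from stage $r$ to stage $r+1$ then preserves the bound, because for $n_r<j\le n_r+\ell$,
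$$\frac{K^\ell w_{n_r}}{Q_{n_r}(u_r)}\le\frac1{Q_{n_r+\ell}(u_{r+1})}\le\frac1{Q_j(u_{r+1})}.$$

Now take a block $[\omega,J]$ of level $j>n_0+\ell$. The words $\omega a$ of positive mass belong to at most two stages. Those of stage $r$ have $a\le4N_j(u_r)$. Hölder's inequality gives
$$\sum_{a\in J,\ a\le4N}\zeta_a^s\le(4N)^\alpha\Big(\sum_{a\in J}\zeta_a\Big)^s.$$
Also $|I_{\omega,J}|\ge\prod_{i<j}\zeta_{\omega_i}\sum_{a\in J}\zeta_a$. Combining these with (16) and (15), we obtain
$$\mu[\omega,J]\le8C_1e^{-\frac12\sqrt{\log j}}\,|I_{\omega,J}|^s.$$
The finitely many initial levels satisfy such a bound with a constant. Lemma 2(3) gives $\mathcal H^s(E(\Phi))=\infty$. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

**Lemma 6.** *Let $1/d<s<1$ and $0=b_0\le b_1\le\dots\le b_k$. The maximum of $\sum t_mx_m$ over all $x\ge0$ satisfying*
$$\alpha x_m+\delta\sum_{i<m}x_i\le b_m\qquad(1\le m\le k)\tag{17}$$
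*equals $\sum_m(b_m-b_{m-1})V_m$. In particular, $A(s)=1/V_1$.*

*Proof.* Put $R_m=b_m-\delta\sum_{i<m}x_i$, so that the constraints read $0\le x_m\le R_m/\alpha$. Checking the two endpoints of this range and using (2) gives
$$t_mx_m+V_{m+1}(R_m-\delta x_m)\le V_mR_m,$$
with equality at one of them. We have $R_1=b_1$ and $R_{m+1}=R_m-\delta x_m+b_{m+1}-b_m$. Summing over $m$ therefore gives the upper bound.

Choosing the optimal endpoint for $m=1,2,\dots,k$ in turn keeps every $R_m\ge0$, because $\delta<\alpha$. This choice attains the bound. The last assertion follows by homogeneity from the case $b_1=\dots=b_k=1$. ∎

It suffices to prove two statements for each $s\in(0,1)\setminus\{1/d\}$.

- **(U)** If $\log\Phi(n)>\Psi_n(s)$ for all large $n$, then $\dim_H\mathcal E\le s$.
- **(L)** If $\log\Phi(n)\le\Psi_n(s)$ infinitely often, then $\dim_H\mathcal E\ge s$.

Below, $\alpha,\delta,\beta$ and $P=P(s)$ always refer to $s$.

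### The case $s<1/d$

In (U), every $x\in\mathcal E$ has $\log a_j>\beta^j$ infinitely often. Given $s'\in(s,1/d)$, choose $D<d$ so close to $d$ that $(1-s')/((D-1)s')<\beta$. Lemma 4(1) gives $\mathcal H^{s'}(\mathcal E)=0$.

In (L), the set $\mathcal E$ contains $\{x:\log a_j\ge\beta^j\text{ for all }j\}$. Given $s'<s$, choose $D>d$ so close to $d$ that $(1-s')/((D-1)s')\ge\beta$. Lemma 4(2) gives $\dim_H\mathcal E\ge s'$.

### Proof of (U) for $s>1/d$

Apply Lemma 6 with $b_m=p_mP$ and $x_m=\log a_{p_m}$. For each $x\in\mathcal E$ there are infinitely many $n$ for which some constraint (17) fails, that is,
$$a_{p_m}^\alpha>e^{p_mP}\prod_{i<m}a_{p_i}^{-\delta}\quad\text{for some }m.\tag{18}$$

Fix $s<s''<s'<1$ and $0<\varepsilon<P-P(s'')$. By (G3),
$$\Big|\bigcup_{a>N}I_a\Big|^{s'}\ll N^{-\alpha}\quad\text{for all }N>0,\qquad \sum_a\lambda_a^{s'}a^\delta<\infty.$$
By Lemma 1, for all $q\ge0$,
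$$\sum_{|w|=q}\lambda_w^{s'}\ll Z_q(s'')\ll e^{q(P-\varepsilon)}.$$

For fixed $n$ and $m$, cover the set defined by the inequality in (18) with one block for each prefix $\omega$ of length $p_m-1$. Split $\omega$ into its $m-1$ selected digits and the $m$ remaining segments, and use the submultiplicativity of $\lambda$. The $s'$-cost of the cover is
$$\ll e^{-p_mP}\sum_\omega\lambda_\omega^{s'}\prod_{i<m}\omega_{p_i}^\delta\le C^me^{-\varepsilon p_m}.$$
By (3), for large $n$ this is at most $e^{-\varepsilon p_m/2}$ for every $m$. The sum over $m$ is $\ll e^{-\varepsilon p_1/2}$, which is summable in $n$, again by (3). Hence $\mathcal H^{s'}(\mathcal E)=0$. Let $s'\downarrow s$.

### Proof of (L) for $s>1/d$

As in [WW] and [BR], we use a sparse sequence of times. For each $n$ with $\log\Phi(n)\le\Psi_n(s)$, take a maximiser in Lemma 6 with $b_m=p_mP$. Index its coordinates by the positions, writing $x_{p_m}$.

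Choose such times $n_1<n_2<\cdots$ so that the first position belonging to $n_r$ exceeds $r$ times the sum of $p+x_p$ over all positions $p$ belonging to earlier times. Let $\mathcal P$ be the set of all the chosen positions, and put $x_j=0$ for $j\notin\mathcal P$. By (3) and (17),
$$\#(\mathcal P\cap[1,j])=o(j),\qquad \alpha x_j+\delta\sum_{p<j}x_p\le jP+o(j).\tag{19}$$
For $j\notin\mathcal P$, the second estimate uses the constraint at the last chosen position before $j$, together with $\delta<\alpha$.

Fix $1/d<s'<s''<s$. Lemma 1 gives $\zeta_w^{s'}\gg|I_w|^{s''}$, and $P(s'')>P$. So there are $\varepsilon>0$, $q\in\mathbb N$ and a finite set $\mathcal W\subset\mathbb N^q$ with
$$\sum_{w\in\mathcal W}\zeta_w^{s'}\ge e^{q(P+\varepsilon)}.$$

Define $\mu$ by independent choices. At $p\in\mathcal P$, take $a_p$ uniform on $[N_p,2N_p)$, where $N_p=\lceil e^{x_p}\rceil$. Fill each gap of $\mathcal P$ with words of $\mathcal W$, chosen with probabilities proportional to $\zeta_w^{s'}$, followed by fewer than $q$ ones. At time $n_r$ the weighted product is at least $e^{\Psi_{n_r}(s)}\ge\Phi(n_r)$. So $\mu$ is carried by $\mathcal E$.

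Take a block $[\omega,J]$ of level $j$ and positive mass. We have $|I_{\omega,J}|\ge\zeta_\omega|I_J|$, and $\zeta$ is supermultiplicative. The ratio $\mu[\omega,J]/|I_{\omega,J}|^{s'}$ is therefore at most the product of the following factors.

- Each complete $\mathcal W$-word in $\omega$ contributes at most $e^{-q(P+\varepsilon)}$. There are $(j-o(j))/q$ such words.
- Each $p\in\mathcal P$ with $p<j$ contributes $N_p^{-1}\zeta_{\omega_p}^{-s'}\ll e^{\delta x_p}$, by (G3) and $s'<s$.
- The other $o(j)$ digits of $\omega$ lie in a fixed finite set. Together they contribute $e^{o(j)}$.
- Position $j$ contributes $\ll e^{\alpha x_j}$. If $j\notin\mathcal P$, this holds because $|I_J|\gg1$. If $j\in\mathcal P$ and $J$ contains $h$ admissible digits, the factor is at most
$$\frac h{N_j}\Big(h\min_{N_j\le a<2N_j}\zeta_a\Big)^{-s'}\le\Big(N_j\min_{N_j\le a<2N_j}\zeta_a\Big)^{-s'}\ll N_j^\alpha.$$

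By (19), the product is at most $e^{-\varepsilon j+o(j)}$, which is bounded. Lemma 2(1) gives $\dim_H\mathcal E\ge s'$. Letting $s'\uparrow s$ proves (L), and with it Theorem B. ∎

## References

[AB] D. Allen, B. Bárány, *On the Hausdorff measure of shrinking target sets on self-conformal sets*, Mathematika 67 (2021); arXiv:1911.03410.

[BGH] A. Brown-Sarre, G. González Robert, M. Hussain, *Metrical properties of weighted products of consecutive Lüroth digits*, arXiv:2306.06886.

[BHKW] A. Bakhtawar, M. Hussain, D. Kleinbock, B.-W. Wang, *Metrical properties for the weighted products of multiple partial quotients in continued fractions*, Houston J. Math. 49 (2023), 159–194.

[BR] A. Bakhtawar, M. Rams, *Hausdorff dimension for the weighted products of multiple digits in d-decaying Gauss like systems*, arXiv:2512.02641.

[H1] Y. He, *A unified approach to mass transference principle and large intersection property*, Adv. Math. (2025); arXiv:2402.00513.

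[H2] Y. He, *A dimensional mass transference principle from balls to open sets and applications to dynamical Diophantine approximation*, arXiv:2508.03359.

[HKWW] M. Hussain, D. Kleinbock, N. Wadleigh, B.-W. Wang, *Hausdorff measure of sets of Dirichlet non-improvable numbers*, Mathematika 64 (2018).

[HLS] M. Hussain, B. Li, N. Shulga, *Metrical properties of the product of partial quotients with geometric mean in continued fractions*, arXiv:2309.00353.

[HS] M. Hussain, N. Shulga, *Metrical properties of finite product of partial quotients in arithmetic progressions*, arXiv:2309.00826.

[HWX] L. Huang, J. Wu, J. Xu, *Metric properties of the product of consecutive partial quotients in continued fractions*, Israel J. Math. 238 (2020).

[L] T. Łuczak, *On the fractional dimension of sets of continued fractions*, Mathematika 44 (1997), 50–53.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

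[WW] B.-W. Wang, J. Wu, *Hausdorff dimension of certain sets arising in continued fraction expansions*, Adv. Math. 218 (2008).
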